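\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{prb}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\mac}{^{\langle 2\rangle}}
\newcommand{\fin}{\hfill$\diamond$}

\begin{document}
\title{Macaulay's exponent for toric $h$-vectors in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that the toric $g$-vector of a convex polytope obeys
Macaulay's inequalities. The first open case predicts that $g_3$ and
$h_3$ are at most of order $g_2^{3/2}$ and $h_2^{3/2}$, respectively. We
prove that $h_3\le C\,(d\,h_2)^{3/2}$ for every $d$-polytope, and that
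$g_3\le C\,g_2^{3/2}$ whenever $g_2$ is at least $d$ times the number of
vertices. Here $C$ is an absolute constant, and the exponent is optimal.
The conjecture itself, which prescribes the exact bound, remains open.

Both estimates follow from an inequality of Kruskal--Katona type for
polytopal complexes. Its main part bounds the sum of the invariants
$g_2$ over all four-dimensional faces in terms of the two-skeleton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Macaulay's inequalities for simplicial polytopes}

By the theorem of Billera, Lee and Stanley \cite{BL,St80}, the
$g$-vectors of simplicial polytopes are exactly the M-sequences of the
appropriate length, that is, the Hilbert functions of standard graded
commutative algebras. Macaulay described these sequences by a list of
nonlinear inequalities, of which the first two are
\[
g_2\le\binom{g_1+1}{2},\qquad g_3\le g_2\mac .
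\]
Here $a\mac=\binom{p+1}{3}+\binom{q+1}{2}$ if $a=\binom p2+q$ with
$0\le q<p$, so that $a\mac\sim\frac{\sqrt2}{3}a^{3/2}$. The
inequalities hold because the cohomology of the associated toric variety
is a ring generated by divisor classes.

\subsection{Non-simplicial polytopes}

For an arbitrary polytope, Stanley \cite{St87} introduced the
\emph{toric} $h$- and $g$-vectors, which record Betti numbers of
intersection cohomology. The linear part of the theory survives: Karu's
Hard Lefschetz Theorem \cite{Karu} gives $g_i\ge0$. But intersection
cohomology has no natural product, and the nonlinear part is a
conjecture of Stanley; see \cite[Section~1.2]{Braden} and, for a recent
statement, \cite{GG}.

\begin{prb}[Stanley]
Show that the toric $g$-vector of every convex polytope is an
M-sequence. In particular, show that $g_3\le g_2\mac$, and hence
$h_3\le h_2\mac$, in dimension $d\ge6$.
\end{prb}

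Two consequences of the conjecture are known for all polytopes
\cite[Section~1]{Braden}. One is the upper bound
\begin{equation}\label{eq-ubt}
g_i\le\binom{g_1+i-1}{i},
\end{equation}
which contains the first Macaulay inequality. The other is Braden's
theorem that $g_i=0$ implies $g_{i+1}=0$. For $h_3$ in terms of $h_2$,
the bound \eqref{eq-ubt} gives the exponent $3$ in place of the
predicted $3/2$.

The closest result with the right exponents is Wegner's theorem
\cite{Wegner} that the face numbers of polytopal complexes satisfy the
Kruskal--Katona inequalities. It does not bound $h_3$, which also
receives contributions from faces of dimension three and four.

\subsection{Results and techniques}

For a polytopal complex $X$ put
\begin{align*}
E(X)&:=f_1(X)+\sum_{\dim F=2}(f_0(F)-3),\\
T(X)&:=\sum_{\dim F=2}(f_0(F)-2)+\sum_{\dim F=3}g_1(F)+\sum_{\dim F=4}g_2(F),
\end{align*}
where the sums run over faces of $X$. If $X$ is simplicial, these are
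the numbers of edges and of triangles. In general they play the role of
these two numbers in the formul\ae\ for $h_2$ and $h_3$.

\begin{thm}\label{thm-main}
Every finite polytopal complex $X$ satisfies
\[
T(X)\le c\,E(X)^{3/2},\qquad c=2\cdot10^5 .
\]
\end{thm}

\begin{cor}\label{cor-main}
Let $P$ be a convex polytope of dimension $d\ge6$ with $f_0$ vertices.
\begin{enumerate}
\item One has $h_3\le 2c\,(d\,h_2)^{3/2}$.
\item One has $g_3\le c\,(g_2+d f_0)^{3/2}$. In particular,
$g_3\le 3c\,g_2^{3/2}$ if $g_2\ge d f_0$.
\end{enumerate}
\end{cor}

Cyclic polytopes show that the exponent cannot be lowered.

The difficulty lies in the four-dimensional faces. There can be far more
than $E^{3/2}$ of them, even after discarding simplices (Example
\ref{ex-hyper}), so one has to use the positivity of $g_2(F)$ in an
essential way. We charge $g_2(F)$ to small configurations that lie in no
proper face of $F$ and therefore determine $F$. The steps are these.
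\begin{enumerate}
\item A vertex of $F$ can be paid for by pairs of edges or polygons with
a common vertex, unless its vertex figure is a tetrahedron or a
triangular prism of a special kind.
\item Where only such special vertices occur, we triangulate the
boundary of the dual polytope and decompose it as a connected sum. Each
summand with positive $g_2$ yields pairs of vertices of $F$ that share
no facet.
\item We count these configurations in $X$ after splitting the vertices
at the degrees $E^{1/4}$ and $E^{1/2}$.
\end{enumerate}
Cutting spheres along missing tetrahedra goes back to the work of Walkup
and Kalai on the lower bound theorem \cite{Walkup,Kalai}. Splitting by
degree is a standard device for counting small subgraphs, see for
example \cite{AYZ}.

\subsection{A consequence, and what remains open}

Gao and Gui \cite{GG} proved that the Kazhdan--Lusztig polynomial
$P_{x,y}$ of a Bruhat interval that is a lattice is the toric
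$g$-polynomial of a polytope. If the interval has length $\ell$ and $m$
coatoms, this polytope has dimension $\ell-1$ and $m$ vertices. They
conjecture that the coefficients of $P_{x,y}$ form an M-sequence.
Corollary \ref{cor-main} gives
\[
[q^3]P_{x,y}\le c\,\bigl([q^2]P_{x,y}+\ell m\bigr)^{3/2}.
\]

Our results fall short of Stanley's conjecture in three respects. They
concern only degree three, they lose a constant factor, and for the
$g$-vector they give Macaulay's exponent only when $g_2$ is at least of
order $d f_0$. We have not tried to optimize $c$.

\section{Toric $h$-vectors in low degree}

A \emph{polytopal complex} is a finite set of convex polytopes that is
closed under taking faces, and in which any two members intersect in a
common face. For a $d$-polytope $P$ one defines recursively
\[
h(P,t)=\sum_{i=0}^dh_it^i:=\sum_{F\ne P}g(F,t)\,(t-1)^{d-1-\dim F},
\qquad g(P,t):=\sum_{i\le d/2}g_it^i ,
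\]
with $g_i=h_i-h_{i-1}$. The sum includes the empty face, and
$g(\emptyset,t)=1$. One has $h_i=h_{d-i}$ by \cite{St87}, and $g_i\ge0$
for $i\le d/2$ by \cite{Karu}.

\begin{lem}\label{lem-formula}
Let $d\ge4$, and put $E=E(\partial P)$ and $T=T(\partial P)$. Then
$f_0=h_1+d$ and
\begin{align*}
E&=h_2+(d-1)h_1+\tbinom d2=g_2+d f_0-\tbinom{d+1}2,\\
T&=h_3+(d-2)h_2+\tbinom{d-1}2h_1+\tbinom d3 .
\end{align*}
\end{lem}

\begin{proof}
Put $y=t/(1-t)$. Reversing the coefficients in the definition of $h$ and
dividing by $(1-t)^d$ gives
\[
\sum_i h_i\,y^i(1+y)^{d-i}=\sum_{F\ne P}\sum_ig_i(F)\,y^{\dim F+1-i}(1+y)^i .
\]
A two-dimensional face with $n$ vertices contributes $(n-3)y^2+(n-2)y^3$.
Modulo $y^4$, a three-dimensional face contributes $g_1(F)y^3$ and a
four-dimensional face contributes $g_2(F)y^3$. Larger faces contribute
nothing, because $i\le\frac12\dim F$. The right side is therefore
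$1+f_0y+Ey^2+Ty^3$ modulo $y^4$. Now compare coefficients.
\end{proof}

\begin{ntn}
A \emph{polygon} will always mean a two-dimensional face with at least
four vertices. A \emph{strut} is an edge or a polygon. Its \emph{weight}
$w(G)$ is $1$ for an edge and $f_0(G)-3$ for a polygon, so that $E(X)$
is the total weight of the struts of $X$. We identify a polytope with
the complex of all its faces. Then $E(F)=2f_0(F)-3$ in dimension two,
and $E(F)=3f_0(F)-6$ in dimension three. We set
\[
\eps(F):=\begin{cases}
g_1(F)=f_0(F)-4&\text{if }\dim F=3,\\
g_2(F)=E(F)-4f_0(F)+10&\text{if }\dim F=4.
\end{cases}
\]

A set of faces of $F$ \emph{spans} $F$ if no proper face of $F$ contains
all of them. A set of faces of a polytopal complex spans at most one
face of the complex.

For a vertex $v$ of $F$ we write $F/v$ for the vertex figure, and we
label its vertices by the neighbors of $v$. Their number is $\deg v$.
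Let $\kappa_F(v)$ be the number of pairs of struts through $v$ that span
$F$, and put $\kappa(F):=\sum_v\kappa_F(v)$. Struts through $v$ appear
in $F/v$ as vertices or edges, and they span $F$ exactly if these lie in
no common facet of $F/v$.
\fin\end{ntn}

We need the following well-known fact, compare \cite{Bayer}.

\begin{lem}\label{lem-dual}
A $4$-polytope and its dual have the same $g_2$.
\end{lem}

\begin{proof}
Let $\Pi$ be the total weight of the polygons and $f_{03}$ the number of
vertex--facet incidences. An edge lies in as many facets as
two-dimensional faces. Summing $E(A)=3f_0(A)-6$ over the facets $A$ thus
gives $(\Pi+3f_2)+2\Pi=3f_{03}-6f_3$. With Euler's relation this yields
$g_2=f_{03}-3f_0-3f_3+10$, which is invariant under duality.
\end{proof}

\section{Spanning configurations in dimensions three and four}

\subsection{Basic estimates}

\begin{lem}\label{lem-star}
Let $F$ be a polytope of dimension $3$ or $4$, and let $v$ be a vertex.
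The struts $G$ for which $\{v,G\}$ spans $F$ have total weight at least
$\eps(F)$.
\end{lem}

\begin{proof}
Let $S$ be the total weight of the remaining struts, namely those that
lie in a facet through $v$. We must show $S\le E(F)-\eps(F)$. Let $r$ be
the total weight of the polygons through $v$. This is also the number of
vertices that span a two-dimensional face together with $v$.

If $\dim F=3$, each edge through $v$ lies in two facets through $v$, and
every other strut counted by $S$ lies in one. Hence
\[
S=\sum_{R\ni v}(2f_0(R)-3)-\deg v=2(\deg v+r)\le2f_0(F)-2=E(F)-\eps(F),
\]
where $R$ runs over the two-dimensional faces.

Now let $\dim F=4$. For a strut counted by $S$, consider the faces that
contain both it and $v$. The number of facets among them, minus the
number of two-dimensional faces, plus the number of edges, is $1$. Hence
\[
S=\sum_{A\ni v}(3f_0(A)-6)-\sum_{R\ni v}(2f_0(R)-3)+\deg v,
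\]
where $A$ runs over the facets. Let $F/v$ have $e$ edges and $f$ facets,
and let $p$ be the number of vertices that span a facet together with
$v$. Then $\sum_Af_0(A)=f+2e+2r+p$ and $\sum_Rf_0(R)=3e+r$. Since
$e-f=\deg v-2$, we get
\[
S=4\deg v-6+4r+3p\le4(1+\deg v+r+p)-10\le4f_0(F)-10 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-three}
If $\dim F=3$, then $\eps(F)\le3\kappa(F)$.
\end{lem}

\begin{proof}
We may assume that $F$ is not a tetrahedron. A vertex with
$\kappa_F(v)=0$ has degree three and lies in three triangles. Two such
vertices cannot be adjacent, as $F$ would then be a tetrahedron. Suppose
there are $s$ such vertices and $t$ others. The $3s$ edges between the
two classes form a bipartite planar graph, so $3s\le2(s+t)$. Therefore
$f_0(F)=s+t\le3t\le3\kappa(F)$.
\end{proof}

From now on \emph{prism} means triangular prism. The three edges of a
prism that lie in neither of its triangles are \emph{lateral}.

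\begin{lem}\label{lem-diag}
Let $R$ be a $3$-polytope with $n$ vertices that is neither a pyramid nor
a prism. Then at least $n/12$ pairs of vertices of $R$ lie in no common
facet.
\end{lem}

\begin{proof}
Put $r=n-4\ge1$, and $r_A=f_0(A)-3$ for each facet $A$. There are
$3n-6-\sum r_A$ edges, so the number of pairs in question is
\[
\delta=\binom{r+1}2-\sum_A\binom{r_A+1}2 .
\]
As there are at least $3n/2$ edges, $\sum r_A\le3r/2$, with equality
only if $R$ is simple. Two distinct facets share at most two vertices,
so $r_A+r_B\le r$. Finally $\rho:=\max r_A$ is less than $r$, because
$R$ is not a pyramid.

If $r=1$, then $\delta=1$. If $r=2$, then $\delta=3-\sum r_A\ge1$, since
the only simple $3$-polytope with six vertices is the prism. Let
$r\ge3$. If $\rho\le r/2$, then
\[
\delta\ge\frac{r(r+1)}2-\frac{3r}{2}\cdot\frac{r+2}{4}=\frac{r(r-2)}8\ge\frac r8 .
\]
Otherwise $s:=r-\rho$ satisfies $1\le s<r/2$. Apart from the largest,
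the numbers $r_A$ are at most $s$ and have sum at most $r/2+s$. Thus
\[
2\delta\ge s(2r-s+1)-(s+1)(r/2+s)=(3s-1)r/2-2s^2 .
\]
This equals $r-2$ for $s=1$, and it is at least $(s-1)r/2$ for $s\ge2$.
In all cases $\delta\ge\max(1,r/8)\ge n/12$.
\end{proof}

\subsection{Good and bad vertices}

For the rest of this section, $F$ is a $4$-polytope with $g_2(F)>0$.

\begin{defn}
A vertex $v$ of $F$ is \emph{good} if $\kappa_F(v)=0$ and $F/v$ is a
tetrahedron or a prism. Otherwise it is \emph{bad}. It is \emph{very
good} if all vertices at distance at most two from $v$ in the graph of
$F$ are good. We put
\[
b:=\sum_{v\text{ bad}}\deg v .
\]
If $F/v$ is a prism, the two facets of $F$ that correspond to its
triangles are the \emph{caps} at $v$. They meet only in $v$.
\fin\end{defn}

For each non-lateral edge of a prism there is a vertex that shares no
facet with it. Consequently,
\begin{equation}\label{eq-nonlateral}
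\text{for good $v$, non-lateral edges of a prism $F/v$ come from triangles of $F$.}
\end{equation}

\begin{lem}\label{lem-bad}
One has $b\le96\,\kappa(F)$.
\end{lem}

\begin{proof}
Let $v$ be bad. If $F/v$ is a tetrahedron or a prism, then
$\deg v\le6\kappa_F(v)$. If $F/v$ is neither a pyramid nor a prism, then
$\deg v\le12\kappa_F(v)$ by Lemma \ref{lem-diag}.

It remains to treat the case that $F/v$ is a pyramid with apex $z$ and
base vertices $u_1,\dots,u_n$, where $n\ge4$. If some polygon contains
the edge $vz$, it spans $F$ together with each of $n-3$ edges $vu_i$.
Then $\deg v=n+1\le5\kappa_F(v)$.

So suppose that the two-dimensional faces through $vz$ are the triangles
$vzu_i$. The vertex $v$ of $F/z$ has degree $n\ge4$, hence $F/z$ is not
a prism. We claim that it is not a pyramid either. Otherwise $v$ is its
apex, and the neighbors of $z$ are exactly $v,u_1,\dots,u_n$. Let $A_v$
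and $A_z$ be the facets of $F$ given by the bases of $F/v$ and $F/z$.
The face $A_v\cap A_z$ contains all $u_i$, but neither $v$ nor $z$. The
vertices of a polytope outside a proper face induce a connected graph,
so $v$ and $z$ are the only vertices outside $A_v\cap A_z$. Thus $F$ is
a pyramid over $A_v$ with apex $z$, and no strut spans $F$ together with
$z$. By Lemma \ref{lem-star} this contradicts $g_2(F)>0$.

Hence $\deg z\le12\kappa_F(z)$, and we charge $v$ to $z$. The vertex
degrees of the $3$-polytope $F/z$ add up to at most $6\deg z$. So the
vertices charged to $z$ have total degree at most
$7\deg z\le84\kappa_F(z)$. The lemma follows, as $12+84=96$.
\end{proof}

\begin{lem}\label{lem-cap}
Suppose that $v$ and all its neighbors are good, and that $F/v$ is a
prism. Then both caps at $v$ are tetrahedra.
\end{lem}

\begin{proof}
Let $C$ and $C'$ be the caps. Let $u_1,u_2,u_3\in C$ and
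$y_1,y_2,y_3\in C'$ be the neighbors of $v$, numbered so that the
lateral edges of $F/v$ are the $u_iy_i$. By \eqref{eq-nonlateral}, all
$vu_iu_j$ and $vy_iy_j$ are triangles of $F$. Assume that $C$ is not a
tetrahedron.

If $u_i$ had degree three in $C$, its third two-dimensional face in $C$
would be the triangle $u_1u_2u_3$, and $C$ would be a tetrahedron. So
$F/u_i$ is a prism in which $C$ appears as a square. This square has
consecutive vertices $u_j,v,u_k,x_i$, where $\{i,j,k\}=\{1,2,3\}$ and
$x_i$ is a further vertex of $C$.

The edge $vu_i$ lies in exactly one two-dimensional face outside $C$,
namely the one that contains $y_i$. In $F/u_i$ this face is an edge with
exactly one endpoint in the square, so it is not lateral. By
\eqref{eq-nonlateral} the face is the triangle $vu_iy_i$. Hence the two
triangles of the prism $F/u_i$ have the form
\[
\{v,\;y_i,\;u_{p(i)}\}\qquad\text{and}\qquad\{x_i,\;z_i,\;u_{q(i)}\},
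\]
where $\{i,p(i),q(i)\}=\{1,2,3\}$ and $y_iz_i$ is the lateral edge
disjoint from the square. By \eqref{eq-nonlateral}, $u_iu_{p(i)}y_i$,
$u_iu_{q(i)}z_i$ and $u_ix_iz_i$ are triangles of $F$.

Each edge $u_iu_j$ also lies in exactly one two-dimensional face outside
$C$. As the $y_i$ are distinct, $p(p(i))\ne i$ for all $i$. So $p$ is a
$3$-cycle, and we may assume $p(i)=i+1$ modulo $3$. The same uniqueness
gives $z_i=y_{i-1}$. The two-dimensional face through $u_i$, $y_i$ and
$y_{i-1}$ contains the edge $y_iy_{i-1}$ and is therefore a triangle.

Now $y_1$ has the six distinct neighbors $v,y_2,y_3,u_1,u_2,x_2$. Since
$y_1$ is good, $F/y_1$ is a prism on these vertices. The triangles found
above show that it has the edges
\[
vu_1,\quad vy_3,\quad u_1y_3,\quad vy_2,\quad u_1u_2 .
\]
Thus $\{v,u_1,y_3\}$ is one of its triangles, and its lateral edges are
$vy_2$, $u_1u_2$ and $y_3x_2$. The facet of $F/y_1$ through $vy_2$ and
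$vy_3$ therefore contains $x_2$. This facet corresponds to $C'$, so
$x_2\in C\cap C'=\{v\}$, a contradiction.
\end{proof}

\subsection{Prime spheres}

For a simplicial $3$-sphere put $g_2:=f_1-4f_0+10$. A \emph{missing
tetrahedron} is a set of four vertices that is not a face although all
its proper subsets are. A sphere without missing tetrahedra is
\emph{prime}.

We recall the decomposition of a simplicial $3$-sphere $\Delta$ into
prime \emph{factors}, compare \cite{Walkup,Kalai}. The boundary of a
missing tetrahedron divides $\Delta$ into two balls. Closing each of
them by the tetrahedron gives two spheres with fewer vertices, and one
repeats. The factors form a tree in which adjacent factors are glued
along a tetrahedron, which is then removed. The following properties are
immediate from the construction.
\begin{enumerate}
\item[(a)] $g_2(\Delta)$ is the sum of the $g_2(\Sigma)$ over all
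factors $\Sigma$.
\item[(b)] For a fixed factor $\Sigma$, one obtains $\Delta$ by
replacing each tetrahedron $\sigma$ of $\Sigma$ with a ball $B(\sigma)$
that has the same boundary. The interior vertices of $B(\sigma)$ lie
neither in $\Sigma$ nor in another of these balls.
\item[(c)] Root the tree. Let $\sigma_\Sigma$ be the tetrahedron along
which $\Sigma$ is glued to its parent, chosen arbitrarily for the root.
Call a triangle of $\Sigma$ \emph{new} if it is not contained in
$\sigma_\Sigma$. Then each triangle of $\Delta$ is new in at most one
factor.
\end{enumerate}

\begin{lem}\label{lem-prime}
Let $\Sigma$ be a prime $3$-sphere with $g_2(\Sigma)>0$. Call an edge
\emph{long} if it lies in at least four tetrahedra.
\begin{enumerate}
\item Every vertex has at least five neighbors.
\item Every triangle has a long edge, and every tetrahedron has two
opposite long edges.
\item Every triangle is disjoint from at least $g_2(\Sigma)$ triangles.
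\end{enumerate}
\end{lem}

\begin{proof}
If a vertex had four neighbors, they would form a missing tetrahedron or
a face. In the second case $\Sigma$ is the boundary of a simplex, and
$g_2(\Sigma)=0$. This proves (1).

If two edges $az$ and $az'$ of a triangle were not long, the link of $a$
would have two adjacent vertices of degree three. It would then be the
boundary of a tetrahedron, contrary to (1). So within a tetrahedron the
edges that are not long are pairwise disjoint, and (2) follows.

For (3), let $\Sigma$ have $n$ vertices, and let $\Gamma$ be the
subcomplex induced on the $n-3$ vertices outside the given triangle. By
Alexander duality $\Gamma$ is acyclic. It has at least
\[
f_1(\Sigma)-3-3(n-3)=g_2(\Sigma)+n-4
\]
edges, so its space of $1$-cycles has dimension at least $g_2(\Sigma)$.
This space is spanned by boundaries of triangles of $\Gamma$.
\end{proof}

\subsection{The local inequality}

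Let $\Lambda$ be any set of vertices of $F$. Denote by $\lambda(F)$ the
number of vertices in $\Lambda$ through which there are three struts
that span $F$. Denote by $\pi(F)$ the number of pairs of vertices
outside $\Lambda$ that span $F$.

\begin{prop}\label{prop-local}
For every choice of $\Lambda$ one has
\[
g_2(F)\le30720\,\kappa(F)+20\,\lambda(F)+80\,\pi(F).
\]
\end{prop}

\begin{proof}
Let $Q$ be the dual polytope, and let $v^*$ be the facet of $Q$ dual to
a vertex $v$ of $F$. If $v$ is good, then $v^*$ is a tetrahedron or a
bipyramid over a triangle. In the second case the two apices are dual to
the caps at $v$. An edge of $Q$ lies in at least four facets exactly if
it is dual to a polygon. Two vertices $v,v'$ span $F$ exactly if $v^*$
and $v'^*$ are disjoint.

\smallskip\noindent\emph{Step 1: a triangulation.}
Triangulate each polygon of $Q$ by diagonals. This affects only facets
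dual to bad vertices. Subdivide each facet dual to a bad vertex by
coning its boundary from a new interior point. Cut each bipyramid dual
to a good vertex along its equatorial triangle into two tetrahedra. The
result is a simplicial $3$-sphere $\Delta$, and by Lemma \ref{lem-dual}
\begin{equation}\label{eq-delta}
g_2(\Delta)=g_2(Q)+\sum_{v\text{ bad}}(f_0(v^*)-4)\ge g_2(F).
\end{equation}

Call a tetrahedron of $\Delta$ \emph{exceptional} if it lies in $v^*$
for a vertex $v$ that is not very good. If $v$ is bad, then $v^*$
contains $2f_0(v^*)-4\le4\deg v$ tetrahedra. At most $b$ good vertices
have a bad neighbor, and at most $5b$ further ones have distance two
from a bad vertex. Each of these accounts for at most two tetrahedra. So
there are at most $16b$ exceptional tetrahedra.

In Steps 2 to 4, $\Sigma$ is a factor of $\Delta$ with $g_2(\Sigma)>0$.

\smallskip\noindent\emph{Step 2: a tetrahedron of both $\Sigma$ and
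$\Delta$ is exceptional.}
First let $z$ be a good vertex with only good neighbors, such that $z^*$
is a bipyramid. By Lemma \ref{lem-cap}, an apex of $z^*$ lies in four
edges of $Q$, and only in facets dual to good vertices. It therefore has
four neighbors in $\Delta$. By Lemma \ref{lem-prime}(1),
\begin{equation}\label{eq-apex}
\text{the apices of such a bipyramid are not vertices of $\Sigma$.}
\end{equation}

Now let $\sigma\subseteq v^*$ be a tetrahedron of both $\Sigma$ and
$\Delta$, and assume that $v$ is very good. By \eqref{eq-apex}, $v^*$ is
not a bipyramid, so $\sigma=v^*$. Take two opposite edges of $\sigma$
that are long in $\Sigma$. Their dual faces pass through $v$ and span
$F$. Since $\kappa_F(v)=0$, one of the two edges is dual to a triangle
$vzz'$.

This edge lies in three facets of $Q$ but in at least four tetrahedra of
$\Delta$. Hence one of $z^*$ and $z'^*$ is a bipyramid, say $z^*$. The
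triangle $v^*\cap z^*$ is a facet of this bipyramid and so contains one
of its apices. As $z$ and its neighbors are good, this contradicts
\eqref{eq-apex}.

\smallskip\noindent\emph{Step 3: clean triangles.}
For each triangle $\tau$ of $\Delta$ fix a vertex $v(\tau)$ of $F$ with
$\tau\subseteq v(\tau)^*$. Call a triangle of $\Sigma$ \emph{clean} if
it lies in no exceptional tetrahedron. For clean triangles $\tau,\tau'$
of $\Sigma$ we claim:
\begin{enumerate}
\item[(i)] $v(\tau)^*$ is a tetrahedron, or a bipyramid with equatorial
triangle $\tau$;
\item[(ii)] there are three struts through $v(\tau)$ that span $F$;
\item[(iii)] if $\tau$ and $\tau'$ are disjoint, then $v(\tau)$ and
$v(\tau')$ span $F$.
\end{enumerate}
The vertex $v(\tau)$ is very good, so (i) follows from \eqref{eq-apex}.
Let $\sigma_1,\sigma_2$ be the tetrahedra of $\Sigma$ that contain
$\tau$. By Step 2, neither of them belongs to $\Delta$.

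If $F/v(\tau)$ is a prism, then three of its vertices lie in no common
facet, which gives (ii). Otherwise $v(\tau)^*$ is a tetrahedron. Let $e$
be an edge of $\tau$ that is long in $\Sigma$. Since
$\sigma_i\notin\Delta$, no single tetrahedron of $B(\sigma_i)$ contains
both triangles of $\sigma_i$ through $e$. So $e$ lies in at least two
tetrahedra of each $B(\sigma_i)$, and in at least six of $\Delta$. Each
facet of $Q$ contains at most two of these, and $v(\tau)^*$ contains
one. Thus $e$ lies in at least four facets of $Q$ and is dual to a
polygon through $v(\tau)$. This polygon and the two edges through
$v(\tau)$ outside it span $F$. This proves (ii).

By (i), every vertex of $v(\tau)^*$ outside $\tau$ forms a tetrahedron
of $\Delta$ with $\tau$. It is therefore an interior vertex of
$B(\sigma_1)$ or $B(\sigma_2)$. The same holds for $\tau'$, and no
tetrahedron contains two disjoint triangles. By (b), the facets
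$v(\tau)^*$ and $v(\tau')^*$ are disjoint. This proves (iii).

\smallskip\noindent\emph{Step 4: one factor.}
Call a new triangle $\tau$ of $\Sigma$ \emph{regular} if it is clean and
$v(\tau)\notin\Lambda$. Let $I_\Sigma$ be the number of new triangles
that are not regular, and $J_\Sigma$ the number of pairs of disjoint
regular triangles. We show
\begin{equation}\label{eq-factor}
g_2(\Sigma)\le5(I_\Sigma+J_\Sigma).
\end{equation}

Only four triangles of $\Sigma$ are not new. Apply Lemma
\ref{lem-prime}(3) to a regular triangle if there is one, and to an
arbitrary triangle otherwise. In both cases we get
$I_\Sigma+J_\Sigma\ge g_2(\Sigma)-4$.

Next choose a new triangle $\tau$ that shares an edge with
$\sigma_\Sigma$. By Lemma \ref{lem-prime}(3) some triangle $\tau'$ is
disjoint from $\tau$. It has at most two vertices in $\sigma_\Sigma$, so
it is new. Whether or not both triangles are regular, we get
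$I_\Sigma+J_\Sigma\ge1$. The two estimates imply \eqref{eq-factor}.

\smallskip\noindent\emph{Step 5: all factors.}
We sum over the factors with positive $g_2$. By (c), no triangle is
counted in two of them. At most $64b$ triangles lie in exceptional
tetrahedra. By (i), the map $\tau\mapsto v(\tau)$ is at most
four-to-one on clean triangles. So (ii) and (iii) give
\[
\sum_\Sigma I_\Sigma\le64b+4\lambda(F),\qquad
\sum_\Sigma J_\Sigma\le16\pi(F).
\]
Together with \eqref{eq-delta}, (a) and \eqref{eq-factor}, this yields
$g_2(F)\le320b+20\lambda(F)+80\pi(F)$. Now apply Lemma \ref{lem-bad}.
\end{proof}

\section{Counting in a polytopal complex}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $E=E(X)$; we may assume $E>0$. Let $D(v)$ be the number of struts
of $X$ through the vertex $v$, and put $N=\sum_vD(v)$. A strut $G$ has
at most $4w(G)$ vertices, so $N\le4E$. Call $v$ \emph{heavy} if
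$D(v)>N^{1/2}$, and \emph{light} if $D(v)\le N^{1/4}$. At most $N^{1/2}$
vertices are heavy, and at most $N^{3/4}$ are not light.

A graph with at most $E$ edges has at most $E^{3/2}$ triangles, and a
polygon $G$ has $f_0(G)-2\le2w(G)$. So the two-dimensional faces
contribute at most $3E^{3/2}$ to $T(X)$.

Next consider the faces of dimension three or four that contain a heavy
vertex. Apply Lemma \ref{lem-star} at such a vertex. A vertex and a
strut span at most one face, so these faces contribute at most
$N^{1/2}E\le2E^{3/2}$.

To the remaining faces with $\eps(F)>0$ we apply Lemma \ref{lem-three}
or Proposition \ref{prop-local}, taking for $\Lambda$ the light
vertices. Again each configuration spans at most one face. Summing over
these faces therefore gives
\begin{align*}
\sum_F\kappa(F)&\le\sum_{v\text{ not heavy}}\binom{D(v)}2\le\tfrac12N^{3/2},\\
\sum_F\lambda(F)&\le\sum_{v\text{ light}}\binom{D(v)}3\le\tfrac16N^{3/2},\\
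\sum_F\pi(F)&\le\tfrac12\bigl(N^{3/4}\bigr)^2=\tfrac12N^{3/2}.
\end{align*}
Their contribution is at most $15404\,N^{3/2}\le123232\,E^{3/2}$. The
three contributions add up to less than $c\,E^{3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
All $h_i$ are nonnegative. So Lemma \ref{lem-formula} and Theorem
\ref{thm-main}, applied to $\partial P$, give
\[
g_3\le h_3\le T\le c\,E^{3/2}.
\]
Since $E\le g_2+d f_0$, this proves (2).

For (1), recall that $h_1\le h_2$. If $h_2\ge d$, Lemma
\ref{lem-formula} gives $E\le\frac32d\,h_2$, and $(3/2)^{3/2}<2$. If
$h_2<d$, summing \eqref{eq-ubt} over $i\le3$ gives
\[
h_3\le\binom{h_1+2}3\le h_1^3\le(d\,h_2)^{3/2}.\qedhere
\]
\end{proof}

\section{Two examples}

\begin{ex}\label{ex-hyper}
Let $X$ consist of the faces of the hypersimplex
$\operatorname{conv}\{e_i+e_j\mid 1\le i<j\le q\}$. It has no polygons,
and $E(X)=3\binom q3$. Any five indices give a four-dimensional face
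with $10$ vertices and $30$ edges. The number of these faces has order
$E^{5/3}$. They are not simplices, but they have $g_2=0$. Thus Theorem
\ref{thm-main} fails if one merely counts the four-dimensional faces
that are not simplices.
\fin\end{ex}

\begin{ex}\label{ex-rect}
Let $R_q$ be the convex hull of the edge midpoints of the product of two
simplices with $q$ vertices each. Truncations of this kind are studied
in \cite{PZ}. In barycentric coordinates $(x,y)$, the polytope $R_q$ is
cut out of the product by the inequalities $x_i+y_j\le3/2$. Each
inequality removes a simplex at one vertex, and two of these simplices
meet at most in an edge midpoint.

So $R_q$ has $q^2(q-1)$ vertices, and each lies in $4q-6$ edges and in
$q-1$ polygons, which are squares. In particular
$g_2(R_3)=54+9-72+10=1$. Since $R_q$ has $\binom q3^2$ faces isomorphic
to $R_3$, we find
\[
E=O(q^4),\qquad\sum_vD(v)^2=O(q^5),\qquad
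\sum_{\dim F=4}g_2(F)\ge\binom q3^2 .
\]
Here the four-dimensional faces alone reach the order $E^{3/2}$, and
they outnumber the pairs of struts with a common vertex. In a simplicial
complex every triangle is spanned by such a pair. The terms $\lambda$
and $\pi$ in Proposition \ref{prop-local} account for this difference.
\fin\end{ex}

\section{Concluding remarks and open problems}

\begin{enumerate}
\item Does $g_3\le C\,g_2^{3/2}$ hold without a lower bound on $g_2$?
When $g_2$ is small compared with $d f_0$, the formul\ae\ of Lemma
\ref{lem-formula} express it as a difference of much larger numbers. Our
count does not see this cancellation.
\item What is the best constant in Theorem \ref{thm-main}? Simplicial
complexes show that it is at least $\sqrt2/3$. Stanley's conjecture
predicts this value asymptotically for boundaries of polytopes with
$g_2/(d f_0)\to\infty$.
\item The analogue of $T$ for $h_{k+1}$ contains the sum of $g_k(F)$
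over the faces of dimension $2k$. To obtain the exponent $(k+1)/k$ by
our method, one needs a version of Proposition \ref{prop-local} in
dimension $2k$. We do not have one for $k\ge3$.
\end{enumerate}

\section*{List of symbols}
\begin{itemize}
\item $w(G)$, the weight of a strut; $E(X)$, the total weight of all struts;
\item $T(X)$, the toric analogue of the number of triangles;
\item $\eps(F)$, equal to $g_1(F)$ in dimension three and $g_2(F)$ in dimension four;
\item $F/v$, the vertex figure; $v^*$, the facet dual to $v$;
\item $\kappa(F)$, the number of spanning pairs of struts, counted at each common vertex;
\item $\lambda(F)$, the number of vertices in $\Lambda$ with a spanning triple of struts;
\item $\pi(F)$, the number of spanning pairs of vertices outside $\Lambda$;
\item $b$, the total degree of the bad vertices;
\item $\Delta$, the triangulated boundary of the dual polytope; $\Sigma$, a prime factor;
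\item $D(v)$, the number of struts of $X$ through $v$; $N$, the sum of these numbers.
\end{itemize}

\end{document}
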